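\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\kb}{\overline{\kappa}}
\numberwithin{equation}{section}

\title{A short proof of the threshold theorem for the\\
supercritical scalar field equation on the half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification: 35J61, 35J25, 35B45, 35B32}
\footnotetext{Keywords: scalar field equation, measure boundary data,
stable solution, Joseph--Lundgren exponent, splitting of data}}

\begin{abstract}
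We study $-\Delta u+u=u^p$ on the half space with boundary value $\kappa\mu$,
where $\mu$ is a measure. For $p$ below the Joseph--Lundgren exponent, Katayama
showed that positive solutions exist exactly up to a threshold value of $\kappa$,
that there is just one at the threshold, and that there are at least two slightly
below it. We give a short, self-contained proof under the same hypotheses. The
main step splits the Poisson integral of the data into a bounded part and a small
part, which reduces the a priori estimate to an estimate for bounded functions
without weights. The proof needs neither a regularity bootstrap nor a variational
eigenvalue problem.
\end{abstract}

\section{Introduction}
We consider the boundary value problem
\begin{equation}\tag{$\mathrm{P}_\kappa$}\label{P}
\left\{\begin{aligned}
&-\Delta u+u=u^p,\quad u>0&&\text{in }\R^N_+,\\
&u(x',x_N)\to0&&\text{as }x_N\to\infty,\\
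&u(\cdot,0)=\kappa\mu&&\text{on }\R^{N-1},
\end{aligned}\right.
\end{equation}
where $\R^N_+=\R^{N-1}\times(0,\infty)$, $N\ge1$, $p>1$, $\kappa>0$, and
$\mu\ne0$ is a nonnegative Radon measure. (For $N=1$ we regard $\R^{N-1}$ as a
point of unit mass.) Two features obstruct the usual energy methods. The exponent
$p$ may exceed the Sobolev exponent $p_S$, which is $(N+2)/(N-2)$ for $N\ge3$ and
$\infty$ otherwise. In addition, singularities of $\mu$ may force every solution
to be unbounded and to have infinite energy.

The basic question is whether some $\kappa^*\in(0,\infty)$ divides the parameters
as follows.
\begin{enumerate}[label={\rm(\Alph*)}]
\item A solution exists for $\kappa<\kappa^*$.
\item No solution exists for $\kappa>\kappa^*$.
\item Exactly one solution exists for $\kappa=\kappa^*$.
\item At least two solutions exist for $\kappa<\kappa^*$ close to $\kappa^*$.
\end{enumerate}
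Katayama \cite{K1} established (A) and (B) for all $p>1$, and (C) and (D) for
$1<p<p_{JL}$, for a large class of measures. Here
\[
p_{JL}:=\infty\quad(N\le10),\qquad
p_{JL}:=1+\frac{4}{N-4-2\sqrt{N-1}}\quad(N\ge11)
\]
is the exponent of Joseph and Lundgren \cite{JL}. Our purpose is to give a
simpler proof of these results.

Properties (A)--(D) were obtained earlier by Ai and Zhu \cite{AZ} for $N\ge2$,
$p<p_S$ and $\mu\in H^{1/2}\cap L^\infty$. Ishige, Okabe, and Sato \cite{IOS}
proved (A)--(C) in the range $p<p_{JL}$ for the equation on $\R^N$ with a measure
as a forcing term, and the proof in \cite{K1} builds on their method. Related
results for H\'enon type equations and for the Lane--Emden equation on cones are
in \cite{IK} and \cite{K2}. For \eqref{P} under the hypotheses below, the proof
in \cite{K1} is the only earlier one known to us.

We use the framework of \cite{K1}. The fundamental solution of $-\Delta+1$ on
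$\R^N$ is
\begin{equation}\label{E}
E(x)=\int_0^\infty(4\pi\sigma)^{-N/2}e^{-\sigma-|x|^2/(4\sigma)}\,d\sigma.
\end{equation}
With $x^*:=(x',-x_N)$, the Green and Poisson kernels of $\R^N_+$ are
\[
G(x,y):=E(x-y)-E(x^*-y),\qquad P(x,z):=\partial_sG(x,(z,s))\big|_{s=0}.
\]
Both are positive, and $G$ is symmetric. Put
\[
G[f](x):=\int_{\R^N_+}G(x,y)f(y)\,dy,\qquad
P[\mu](x):=\int_{\R^{N-1}}P(x,z)\,d\mu(z).
\]
We write $\|\cdot\|_r$ for the norm of $L^r=L^r(\R^N_+)$. Let
$h(t):=\min\{t,1\}$, and let $L^q_\alpha$ be the space with the norm
$\|f\|_{L^q_\alpha}:=\|h(x_N)^\alpha f\|_q$. Relations between functions are
understood almost everywhere (a.e.).

\begin{Definition}
An \emph{$L^q_\alpha$-solution} of \eqref{P} is a positive function
$u\in L^q_\alpha$ such that
\begin{equation}\label{IE}
u=\kappa P[\mu]+G[u^p].
\end{equation}
It is \emph{minimal} if it lies below every $L^q_\alpha$-solution of \eqref{P}.
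\end{Definition}

The following are Theorems 1.1 and 1.2 of \cite{K1}. The first one defines the
threshold.

\begin{Theorem}\label{T1}
Suppose that $1<p<q<\infty$, $\alpha\ge0$,
\begin{equation}\label{qa}
\frac1q+\alpha<\frac2p,\qquad\frac Nq+\alpha<\frac2{p-1},
\end{equation}
and that $\mu\neq0$ is a nonnegative Radon measure on $\R^{N-1}$ with
$P[\mu]\in L^q_\alpha$. Then, for some $\kappa^*\in(0,\infty)$, problem \eqref{P}
has a minimal $L^q_\alpha$-solution when $0<\kappa<\kappa^*$ and has no
$L^q_\alpha$-solution when $\kappa>\kappa^*$.
\end{Theorem}

The second one is the main theorem.

\begin{Theorem}\label{T2}
In the situation of Theorem~{\rm\ref{T1}}, suppose also that $p<p_{JL}$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Problem \eqref{P} has a minimal $L^q_\alpha$-solution for every
$\kappa\in(0,\kappa^*]$. For $\kappa=\kappa^*$ it has no other
$L^q_\alpha$-solution.
\item For $\kappa>\kappa^*$ there is no solution. In fact, no measurable,
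nonnegative, a.e.\ finite function $v$ satisfies $v\ge\kappa P[\mu]+G[v^p]$.
\item For some $\kappa_*\in[0,\kappa^*)$, problem \eqref{P} has at least two
$L^q_\alpha$-solutions whenever $\kappa_*<\kappa<\kappa^*$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The second sentence of (ii) goes slightly beyond \cite{K1}, where nonexistence is
proved within $L^q_\alpha$. It shows that for $p<p_{JL}$ the threshold does not
depend on the admissible pair $(q,\alpha)$.
\end{Remark}

The main task is to bound the minimal solutions $u^\kappa$ as
$\kappa\uparrow\kappa^*$. In \cite{IOS,K1} one subtracts a high Picard iterate
from $u^\kappa$. A bootstrap, which in \cite{K1} runs through a two-parameter
family of weighted spaces, shows that the remainder has finite energy. The
equation for the remainder still has singular coefficients, and these enter both
the energy estimate and the regularity theory that follows it.

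We subtract instead one function $V$, independent of $\kappa$, which is obtained
by solving a problem with small data. For \emph{every} Picard iterate $U$, the
excess $w=(U-V)_+$ turns out to be bounded and to satisfy
\[
w\le G[\theta w^p+f],
\]
where $\theta>1$ is as close to $1$ as we wish and $f\in L^1\cap L^\infty$ is
fixed. This inequality contains no weight and no singular coefficient. One test
function and one application of H\"older's inequality then bound $w$ in $L^q$.

There are two further simplifications. First, we do not solve a linearized
eigenvalue problem in $W^{1,2}_0$, so no eigenfunction has to be transferred to
$L^q_\alpha$ or back. Stability and the null vector at $\kappa^*$ are both read
off from differences of minimal solutions. Second, we prove the weighted
inequality for $G$ by writing $G$ as an integral of Poisson kernels, which leaves
a one-dimensional estimate with two cases.

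\begin{Remark}
Several ingredients are borrowed. Propositions~\ref{Gw} and \ref{cpt} are special
cases of \cite[Propositions 2.1 and 2.4]{K1}. We prove them here, keeping from
\cite{K1} the idea of obtaining compactness by approximating the coefficient.
Splitting a rough function into a small part and a regular part is a familiar
device; see Brezis and Kato \cite{BK} for potentials and Calder\'on \cite{C} for
Navier--Stokes data. Testing stability with a power of the solution goes back to
Crandall and Rabinowitz \cite{CR2}, and our range of powers is that of
\cite{F,IOS,K1}. Section~\ref{Sstab} uses Schur's test, and Lemma~\ref{ker} uses
the classical Perron--Frobenius--Jentzsch argument for positive kernels. As in
\cite{K1}, uniqueness comes from strict convexity, and multiplicity comes from
the turning point argument of \cite[Theorem 3.2]{CR1}, which we include. The only
results used without proof are textbook ones, such as the Young and Sobolev
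inequalities, the Fredholm alternative, and the inverse function theorem.
\end{Remark}

Section~\ref{SG} collects the facts about $G$. Section~\ref{Smin} constructs the
minimal solutions, and Section~\ref{Sstab} proves their stability and
Theorem~\ref{T1}. Section~\ref{Sest} contains the uniform estimate, and
Section~\ref{Spf} finishes the proof of Theorem~\ref{T2}. The two propositions of
Section~\ref{SG} are proved in the appendix.

\section{Properties of the Green operator}\label{SG}
From now on the hypotheses of Theorem~\ref{T1} are in force, and $C$ stands for
positive constants that may change from line to line. We abbreviate
\[
g:=P[\mu]>0,\qquad X:=L^q_\alpha,\qquad Y:=L^{q/(p-1)}_{(p-1)\alpha},\qquad
H:=W^{1,2}_0(\R^N_+),
\]
and equip $H$ with $(v,\omega)_H:=\int(\nabla v\cdot\nabla\omega+v\omega)\,dx$.
Integrals without a stated domain are over $\R^N_+$. Since $\alpha\ge0$, we have
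$\|f\|_X\le\|f\|_q$.

\subsection{Estimates without weights}
If $\tilde f$ is the extension of $f$ to $\R^N$ that is odd in $x_N$, then
$G[f]=E*\tilde f$ on $\R^N_+$. Minkowski's inequality in \eqref{E} shows that
$E\in L^n(\R^N)$ whenever $1\le n\le\infty$ and $1-1/n<2/N$. Hence, by Young's
inequality,
\begin{equation}\label{Young}
\|G[f]\|_r\le C\|f\|_m\qquad\text{if}\quad1\le m\le r\le\infty,\quad
\frac1m-\frac1r<\frac2N.
\end{equation}
For $f\in L^2$, the function $E*\tilde f=(1-\Delta)^{-1}\tilde f$ lies in
$W^{2,2}(\R^N)$ and is odd in $x_N$, so its trace on $\{x_N=0\}$ vanishes. Thus
\begin{equation}\label{weak}
G[f]\in H,\qquad(G[f],\omega)_H=\int f\omega\,dx\qquad(f\in L^2,\ \omega\in H).
\end{equation}

\subsection{The weighted inequality and compactness}
Condition \eqref{qa} is used only through the next two propositions, whose proofs
are in Appendix~\ref{App}.

\begin{Proposition}\label{Gw}
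There is $C_0>0$ such that $\|G[f]\|_X\le C_0\|f\|_{L^{q/p}_{p\alpha}}$ for all
$f\in L^{q/p}_{p\alpha}$.
\end{Proposition}

\begin{Proposition}\label{cpt}
For $a\in Y$, the operator $T_af:=G[af]$ is compact on $X$, and
$\|T_a\|\le C_0\|a\|_Y$.
\end{Proposition}

\section{Existence of minimal solutions for small $\kappa$}\label{Smin}
For $\kappa>0$ define functions with values in $[0,\infty]$ by
\[
U^\kappa_0:=0,\qquad U^\kappa_{j+1}:=\kappa g+G[(U^\kappa_j)^p],\qquad
u^\kappa:=\lim_{j\to\infty}U^\kappa_j.
\]
By induction, $U^\kappa_j$ is nondecreasing in $j$ and in $\kappa$. So $u^\kappa$
is well defined and nondecreasing in $\kappa$, and it satisfies \eqref{IE} by
monotone convergence. Induction also shows that, for measurable $v\ge0$,
\begin{equation}\label{min}
v\ge\kappa g+G[v^p]\quad\Longrightarrow\quad u^\kappa\le v.
\end{equation}
We introduce two thresholds,
\[
\kappa^*:=\sup\{\kappa>0:u^\kappa\in X\},\qquad
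\kb:=\sup\{\kappa>0:u^\kappa<\infty\text{ a.e.}\}.
\]

\begin{Proposition}\label{thr}
We have $0<\kappa^*\le\kb$. For $\kappa<\kappa^*$ the function $u^\kappa$ is the
minimal $L^q_\alpha$-solution of \eqref{P}, and for $\kappa>\kappa^*$ there is no
$L^q_\alpha$-solution.
\end{Proposition}

We need a lemma on small data, which will be used again in Section~\ref{Sest}.

\begin{Lemma}\label{small}
For each $A>0$ there is $\varepsilon>0$ such that, if $0\le b\in X$ and
$\|b\|_X\le\varepsilon$, then $Z=b+AG[Z^p]$ has a solution $0\le Z\in X$.
\end{Lemma}

\begin{proof}
Choose $\varepsilon$ with $AC_0(2\varepsilon)^p\le\varepsilon$. The sequence
$Z_0:=0$, $Z_{j+1}:=b+AG[Z_j^p]$ is nondecreasing, and Proposition~\ref{Gw} gives
$\|Z_{j+1}\|_X\le\varepsilon+AC_0\|Z_j\|_X^p$. Hence $\|Z_j\|_X\le2\varepsilon$
for all $j$, and the limit is a solution by monotone convergence.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{thr}}]
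Lemma~\ref{small} with $A=1$ and $b=\kappa g$, together with \eqref{min}, shows
that $u^\kappa\in X$ for small $\kappa$. The other assertions follow from
\eqref{min} and the monotonicity of $u^\kappa$ in $\kappa$.
\end{proof}

\section{Stability of minimal solutions}\label{Sstab}
The next inequality requires no integrability of $u^\kappa$.

\begin{Proposition}\label{stab}
If $0<\kappa<\kb$, then
\begin{equation}\label{S}
p\int(u^\kappa)^{p-1}\omega^2\,dx\le\|\omega\|_H^2\qquad
\text{for all }\omega\in H.
\end{equation}
\end{Proposition}

\begin{proof}
Fix $\kappa'\in(\kappa,\kb)$ and $n>0$, and put $z:=u^{\kappa'}-u^\kappa$ and
$a:=\min\{p(u^\kappa)^{p-1},n\}$. By \eqref{IE} and convexity,
$z\ge(\kappa'-\kappa)g+G[az]$. In particular $0<z<\infty$ and $G[az]\le z$.

Let $\omega\in H$ and $Q:=\int a\omega^2\,dx<\infty$. Using \eqref{weak}, the
symmetry of $G$, and
\[
2\omega(x)\omega(y)\le\omega(x)^2\frac{z(y)}{z(x)}+\omega(y)^2\frac{z(x)}{z(y)},
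\]
we get
\[
\|G[a\omega]\|_H^2=\iint G(x,y)a(x)a(y)\omega(x)\omega(y)\,dx\,dy
\le\int a\omega^2\frac{G[az]}z\,dx\le Q.
\]
Therefore $Q=(G[a\omega],\omega)_H\le Q^{1/2}\|\omega\|_H$, that is,
$Q\le\|\omega\|_H^2$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T1}}]
Fix $\omega\in H\setminus\{0\}$. Since $u^\kappa\ge\kappa g$, inequality
\eqref{S} gives $p\kappa^{p-1}\int g^{p-1}\omega^2\,dx\le\|\omega\|_H^2$ for all
$\kappa<\kb$. Hence $\kb<\infty$, and Proposition~\ref{thr} yields the theorem.
\end{proof}

\section{Uniform estimates of $u^\kappa$}\label{Sest}
This section shows that the minimal solutions reach the threshold.

\begin{Proposition}\label{ext}
If $p<p_{JL}$, then $\kappa^*=\kb$, $u^{\kappa^*}\in X$, and
$u^\kappa\to u^{\kappa^*}$ in $X$ as $\kappa\uparrow\kappa^*$.
\end{Proposition}

The first lemma removes the singular part of the data. It holds for every $p>1$.

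\begin{Lemma}\label{split}
For each $\theta>1$ there are nonnegative functions $V\in X$ and
$f\in L^1\cap L^\infty$ such that, for all $0<\kappa<\kb$ and $j\ge0$, the
function $w_j:=(U^\kappa_j-V)_+$ satisfies
\[
w_j\in L^1\cap L^\infty,\qquad w_j\le G[\theta w_j^p+f].
\]
\end{Lemma}

\begin{proof}
By convexity there is $A=A(p,\theta)$ such that
\[
(t_1+t_2+t_3)^p\le\theta t_1^p+At_2^p+At_3^p\qquad(t_1,t_2,t_3\ge0).
\]
Let $\varphi:=\min\{\kb g,n\}\chi_{\{|x|<n\}}$. By dominated convergence, we can
fix $n$ so large that Lemma~\ref{small} applies to $b:=\kb g-\varphi\ge0$. With
the resulting $Z$, set
\[
V:=Z+\varphi=\kb g+AG[Z^p],\qquad f:=A\varphi^p.
\]
Since $U^\kappa_j\le w_j+Z+\varphi$, we have
\[
U^\kappa_{j+1}\le\kb g+G[\theta w_j^p+AZ^p+A\varphi^p]=V+G[\theta w_j^p+f].
\]
Consequently $w_j\le w_{j+1}\le G[\theta w_j^p+f]$. Finally, $w_0=0$, and $G$
preserves $L^1\cap L^\infty$ by \eqref{Young}. So $w_j\in L^1\cap L^\infty$ by
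induction.
\end{proof}

The second lemma concerns bounded functions only. It is the one place where
$p_{JL}$ enters.

\begin{Lemma}\label{apriori}
If $p<p_{JL}$, there is $\theta=\theta(N,p)>1$ with the following property. Let
$w,f\in L^1\cap L^\infty$ be nonnegative and suppose that
\begin{equation}\label{hyp}
w\le G[\theta w^p+f],\qquad
p\int w^{p-1}\omega^2\,dx\le\|\omega\|_H^2\quad\text{for all }\omega\in H.
\end{equation}
Then $\|w\|_q\le C$, where $C$ depends only on $N$, $p$, $q$, and $f$.
\end{Lemma}

\begin{proof}
\emph{Choice of exponents.} We have
\begin{equation}\label{JL}
\frac{(N-2)(p-1)}4<p+\sqrt{p^2-p}.
\end{equation}
Indeed, with $y:=\sqrt{p/(p-1)}>1$, this reads $N-1<(2y+1)^2$. That is automatic
for $N\le10$. For $N\ge11$ it is equivalent to $(\sqrt{N-1}-1)^2<4+4/(p-1)$,
which is $p<p_{JL}$. Fix $\nu>p$ strictly between the two sides of \eqref{JL}.
Then $(\nu-p)^2<p^2-p$, so
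\[
1<c:=\frac{\nu^2}{2\nu-1}<p.
\]
Fix $\theta>1$ with $c\theta<p$. Let $r:=2N\nu/(N-2)$ if $N\ge3$ and $r:=2\nu$ if
$N\le2$. In both cases
\begin{equation}\label{r}
r>p,\qquad\frac{p-1}r<\frac2N.
\end{equation}

\emph{The bound in $L^r$.} Put $W:=G[\theta w^p+f]\ge w$. By \eqref{Young} and
\eqref{weak}, $W\in H\cap L^1\cap L^\infty$. Hence $W^\nu$ and $W^{2\nu-1}$ belong
to $H$. We use in turn $c>1$, identity \eqref{weak}, the inequality
$w^p\le w^{p-1}W$, and \eqref{hyp} with $\omega=W^\nu$:
\begin{align*}
\|W^\nu\|_H^2&\le c\,(W,W^{2\nu-1})_H=c\int(\theta w^p+f)W^{2\nu-1}\,dx\\
&\le\frac{c\theta}p\|W^\nu\|_H^2+c\|f\|_{2\nu}\|W^\nu\|_2^{2-1/\nu}.
\end{align*}
As $c\theta<p$, this gives $\|W^\nu\|_H\le C$. By the Sobolev inequality,
$\|W\|_r\le C$.

\emph{The bound in $L^q$.} For $\gamma\in(0,1)$ let
$1/m:=\gamma/q+(p-\gamma)/r$. As $\gamma\uparrow1$, this number tends to
$1/q+(p-1)/r$. By \eqref{r} and $q>p$, we can therefore fix $\gamma<1$ with
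$1/q<1/m<\min\{1,1/q+2/N\}$. Then \eqref{Young} and H\"older's inequality give
\[
\|W\|_q\le C\|W^p\|_m+C\|f\|_q\le C\|W\|_q^\gamma\|W\|_r^{p-\gamma}+C
\le C\|W\|_q^\gamma+C.
\]
Since $\|W\|_q$ is finite and $\gamma<1$, we conclude that
$\|w\|_q\le\|W\|_q\le C$.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{ext}}]
Take $\theta$ from Lemma~\ref{apriori}, and then $V$ and $f$ from
Lemma~\ref{split}. Let $\kappa<\kb$. Since $w_j\le u^\kappa$,
Proposition~\ref{stab} and Lemma~\ref{split} show that $w_j$ satisfies
\eqref{hyp}. Hence
\[
\|U^\kappa_j\|_X\le\|V\|_X+\|w_j\|_q\le C
\]
with $C$ independent of $j$ and $\kappa$. It follows that $\|u^\kappa\|_X\le C$
for all $\kappa<\kb$, so $\kappa^*=\kb$. By monotone convergence,
$u:=\lim_{\kappa\uparrow\kappa^*}u^\kappa$ belongs to $X$ and solves \eqref{IE}
with $\kappa=\kappa^*$. We have $u\le u^{\kappa^*}$ by monotonicity and
$u\ge u^{\kappa^*}$ by \eqref{min}. Dominated convergence now gives
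$u^\kappa\to u=u^{\kappa^*}$ in $X$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{Spf}
Let $p<p_{JL}$, and define
\[
\Phi:X\times\R\to X,\qquad\Phi(v,\kappa):=v-\kappa g-G[v_+^p].
\]
For $\kappa>0$, a zero $v$ of $\Phi(\cdot,\kappa)$ satisfies $v\ge\kappa g>0$. So
these zeros are exactly the $L^q_\alpha$-solutions of \eqref{P}. The map
$v\mapsto v_+^{p-1}$ is continuous from $L^q$ to $L^{q/(p-1)}$, and hence, by
homogeneity, from $X$ to $Y$. Since
$(v+\eta)_+^p-v_+^p=p\eta\int_0^1(v+t\eta)_+^{p-1}dt$, the norm bound in
Proposition~\ref{cpt} shows that $\Phi$ is of class $C^1$, with
$\Phi_v(v,\kappa)=I-T_{pv_+^{p-1}}$.

Write $u^*:=u^{\kappa^*}$, $a:=p(u^*)^{p-1}>0$, and $T:=T_a$. The operator $T$ is
compact. We identify the dual space $X'$ with $L^{q/(q-1)}_{-\alpha}$ through
$\langle\ell,v\rangle:=\int\ell v\,dx$. By Fubini's theorem, the adjoint of $T$
is $T'\ell=aG[\ell]$.

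\begin{Lemma}\label{psi}
There is $\psi\in X$ with $\psi>0$ and $T\psi\le\psi$.
\end{Lemma}

\begin{proof}
For $\kappa<\kappa^*$ we have $z_\kappa:=u^*-u^\kappa\ge(\kappa^*-\kappa)g>0$.
Put
\[
\psi_\kappa:=\frac{z_\kappa}{\|z_\kappa\|_X},\qquad
t_\kappa:=\frac{\kappa^*-\kappa}{\|z_\kappa\|_X}
\in\Bigl(0,\frac1{\|g\|_X}\Bigr].
\]
By Proposition~\ref{ext}, $z_\kappa\to0$ in $X$ as $\kappa\uparrow\kappa^*$.
Subtracting the equations for $u^*$ and $u^\kappa$ and using the
differentiability of $\Phi$, we obtain
\[
\psi_\kappa=t_\kappa g+T\psi_\kappa+o(1)\quad\text{in }X.
\]
By compactness, $t_\kappa$ and $T\psi_\kappa$ converge along some sequence
$\kappa\uparrow\kappa^*$, and hence so does $\psi_\kappa$. Its limit satisfies
$\psi\ge0$, $\|\psi\|_X=1$, and $\psi\ge T\psi$. Finally $T\psi>0$, because $G$
and $a$ are positive.
\end{proof}

\begin{Lemma}\label{ker}
We have $\Ker(I-T)=\operatorname{span}\{\psi\}$, and there is $\ell\in X'$ with
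$\ell>0$ and $T'\ell=\ell$.
\end{Lemma}

\begin{proof}
If $I-T$ were invertible, the implicit function theorem would give an
$L^q_\alpha$-solution for some $\kappa>\kappa^*$, contrary to Theorem~\ref{T1}.
By the Fredholm alternative, $\Ker(I-T)$ and $\Ker(I-T')$ therefore have the same
dimension $d\ge1$.

Let $\ell$ be any nonzero element of $\Ker(I-T')$. Then
$|\ell|=|T'\ell|\le T'|\ell|$, and
\begin{equation}\label{PF}
0\le\langle T'|\ell|-|\ell|,\psi\rangle=\langle|\ell|,T\psi-\psi\rangle\le0.
\end{equation}
Since $\psi>0$, it follows that $T'|\ell|=|T'\ell|$, that is,
$G[|\ell|]=|G[\ell]|<\infty$. As the kernel $G$ is positive, $\ell$ does not
change sign, and then $\ell=aG[\ell]$ is strictly positive or strictly negative.
Thus the functional $\ell\mapsto\langle\ell,g\rangle$ is injective on
$\Ker(I-T')$, which gives $d=1$. We may take $\ell>0$, and then \eqref{PF} and
$T\psi\le\psi$ force $T\psi=\psi$.
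\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T2}}]
By Propositions~\ref{thr} and \ref{ext} and by \eqref{min}, $u^\kappa$ is the
minimal $L^q_\alpha$-solution for $0<\kappa\le\kappa^*$. Assertion (ii) follows
from \eqref{min} and $\kappa^*=\kb$.

Let $\ell$ be as in Lemma~\ref{ker}, and let $v$ be an $L^q_\alpha$-solution for
$\kappa=\kappa^*$. By strict convexity, $R:=v^p-(u^*)^p-a(v-u^*)$ is nonnegative
and vanishes only where $v=u^*$. Subtracting the equations gives
$G[R]=(I-T)(v-u^*)$, so $\langle\ell,G[R]\rangle=0$. Hence $R=0$ and $v=u^*$.
This completes the proof of (i).

For (iii), consider the $C^1$ map
\[
\Psi:X\times\R\to X\times\R,\qquad
\Psi(v,\kappa):=\bigl(\Phi(v,\kappa),\langle\ell,v-u^*\rangle\bigr).
\]
It vanishes at $(u^*,\kappa^*)$. Its derivative there,
\[
(\eta,t)\longmapsto\bigl(\eta-T\eta-tg,\langle\ell,\eta\rangle\bigr),
\]
is a compact perturbation of the identity. Suppose that it annihilates
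$(\eta,t)$. Applying $\ell$ to the first component gives
$t\langle\ell,g\rangle=0$, so $t=0$. Then $\eta$ is a multiple of $\psi$ with
$\langle\ell,\eta\rangle=0$, so $\eta=0$. The derivative is thus injective, and
hence invertible.

By the inverse function theorem there are $s_0>0$ and a continuous curve
$(v(s),\kappa(s))$, $|s|\le s_0$, such that
\[
(v(0),\kappa(0))=(u^*,\kappa^*),\qquad\kappa(s)>0,\qquad
\Psi(v(s),\kappa(s))=(0,s).
\]
Each $v(s)$ is an $L^q_\alpha$-solution with parameter $\kappa(s)$. These
solutions are pairwise distinct, because $\langle\ell,v(s)-u^*\rangle=s$. By (i)
and (ii), $\kappa(s)<\kappa^*$ for $s\ne0$. Put
$\kappa_*:=\max\{\kappa(-s_0),\kappa(s_0)\}$. Every value in
$(\kappa_*,\kappa^*)$ is taken by $\kappa(s)$ both in $(-s_0,0)$ and in
$(0,s_0)$, which proves (iii).
\end{proof}

\appendix
\section{Proofs of the propositions on $G$}\label{App}

\subsection{The weighted inequality}
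\begin{proof}[Proof of Proposition~{\rm\ref{Gw}}]
We may assume $f\ge0$. Put $\delta:=(p-1)/q\in(0,1)$, $\beta:=(p-1)\alpha$, and
$m:=1/(1-\delta)$. Then $1+1/q=1/m+p/q$, and \eqref{qa} becomes
\begin{equation}\label{qa2}
p\alpha+\frac pq<2,\qquad N\delta+\beta<2.
\end{equation}

\emph{Reduction to one dimension.} For $z\in\R^{N-1}$ and $\tau>0$, let
\[
P_\tau(z):=-2\partial_\tau E(z,\tau)=\int_0^\infty\frac\tau\sigma
(4\pi\sigma)^{-N/2}e^{-\sigma-(|z|^2+\tau^2)/(4\sigma)}\,d\sigma.
\]
Dropping the factor $e^{-\sigma-|z|^2/(4\sigma)}$ and rescaling $\sigma$ gives
$P_\tau\le C\tau^{1-N}$. Integration in $z$ produces the same formula with $N=1$,
for which $E(\tau)=e^{-|\tau|}/2$. So $\int_{\R^{N-1}}P_\tau\,dz=e^{-\tau}$.
These two facts imply
\[
\|P_\tau\|_{L^m(\R^{N-1})}\le Ck(\tau),\qquad
k(\tau):=\tau^{-(N-1)\delta}e^{-(1-\delta)\tau}.
\]
By the definition of $G$,
\[
G((x',t),(y',s))=\frac12\int_{|t-s|}^{t+s}P_\tau(x'-y')\,d\tau.
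\]
Let $F(s):=h(s)^{p\alpha}\|f(\cdot,s)\|_{L^{q/p}(\R^{N-1})}$ for $s>0$ and
$F(s):=0$ for $s\le0$, so that
$M:=\|F\|_{L^{q/p}(\R)}=\|f\|_{L^{q/p}_{p\alpha}}$. Minkowski's inequality and
Young's inequality in $x'$ give
\[
h(t)^\alpha\|G[f](\cdot,t)\|_{L^q(\R^{N-1})}\le C\int_0^\infty K(t,s)F(s)\,ds,
\]
where
\[
K(t,s):=\frac{h(t)^\alpha}{h(s)^{p\alpha}}\int_{|t-s|}^{t+s}k(\tau)\,d\tau.
\]
We split the integral in $s$ at $t/2$. It suffices to show that each part has
norm at most $CM$ in $L^q(0,\infty)$.

\emph{The part $s>t/2$.} Here $t<2s$ and $\tau<3s$, so
$h(t)^\alpha h(s)^{-p\alpha}\le Ch(s)^{-\beta}\le Ch(\tau)^{-\beta}$. Hence
\[
K(t,s)\le CJ(t-s),\qquad
J(\xi):=\int_{|\xi|}^\infty h(\tau)^{-\beta}k(\tau)\,d\tau.
\]
By Minkowski's inequality,
\[
\|J\|_{L^m(\R)}\le\int_0^\infty(2\tau)^{1-\delta}h(\tau)^{-\beta}k(\tau)\,d\tau.
\]
The integrand decays exponentially at infinity and is $O(\tau^{1-N\delta-\beta})$
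at zero, so the integral is finite by \eqref{qa2}. Young's inequality gives
$\|J*F\|_{L^q(\R)}\le CM$.

\emph{The part $s\le t/2$.} Since $k$ is decreasing and $h(s)\ge(s/t)h(t)$,
\[
K(t,s)\le2k(t/2)h(t)^{-\beta}t^{p\alpha}s^{1-p\alpha}.
\]
H\"older's inequality and the first condition in \eqref{qa2} give
$\int_0^ts^{1-p\alpha}F(s)\,ds\le CMt^{2-p\alpha-p/q}$. Therefore
\[
\int_0^{t/2}K(t,s)F(s)\,ds\le CM\,k(t/2)h(t)^{-\beta}t^{2-p/q}.
\]
The function of $t$ on the right decays exponentially at infinity and is
$O(t^{2-N\delta-\beta-1/q})$ at zero. By the second condition in \eqref{qa2}, it
belongs to $L^q(0,\infty)$.
\end{proof}

\subsection{Compactness}
\begin{proof}[Proof of Proposition~{\rm\ref{cpt}}]
H\"older's inequality gives $\|af\|_{L^{q/p}_{p\alpha}}\le\|a\|_Y\|f\|_X$, so the
norm bound follows from Proposition~\ref{Gw}. Norm limits of compact operators
are compact. By density we may thus assume that $a\in C_c(\R^N_+)$.

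As $f$ ranges over the unit ball of $X$, the odd extensions $\widetilde{af}$ are
then bounded in $L^q(\R^N)$ and supported in a fixed compact set. For
$\rho\in C_c^\infty(\R^N)$, the functions $\rho*\widetilde{af}$ are bounded in
$C^1(\R^N)$ and also supported in a fixed compact set. By the Arzel\`a--Ascoli
theorem, $f\mapsto(\rho*\widetilde{af})|_{\R^N_+}$ is compact on $X$. Finally,
\[
\|T_af-\rho*\widetilde{af}\|_X\le\|(E-\rho)*\widetilde{af}\|_{L^q(\R^N)}
\le C\|E-\rho\|_{L^1(\R^N)}\|f\|_X.
\]
Letting $\rho\to E$ in $L^1(\R^N)$ shows that $T_a$ is compact.
\end{proof}

\end{document}
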